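\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Detecting equations of curves from their normal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normal bundle of a complete intersection is a direct sum of line bundles $\cO(a_i)$, and Faltings proved the converse for smooth varieties of small codimension. We determine the splitting types for which the converse holds for smooth connected curves in $\bP^n(\bC)$: they are the types of plane curves, and no others. In particular, for all $a,b\geq 2$ there is a space curve with normal bundle $\cO(a)\oplus\cO(b)$ that is not a complete intersection. We also find components of the Hilbert scheme of smooth space curves, with $g<3d$, all of whose members have unstable normal bundle, although the least degree of a surface containing the general member is arbitrarily large. Hence Hartshorne's conjecture on the stability of normal bundles fails for the general curve of a component.
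\end{abstract}
\maketitle

\section{Introduction}

An equation of degree $a$ of a smooth variety $X\subset\bP^n$ gives a map from the normal bundle $\cN_X$ to $\cO_X(a)$. It is a classical problem to decide how far one can go in the opposite direction, and read the equations of $X$ from its normal bundle.

The model result is due to Faltings \cite{F}: if the codimension of $X$ is small compared with its dimension, and $\cN_X$ is a direct sum of line bundles $\cO_X(a_i)$, then $X$ is a complete intersection. Basili and Peskine \cite{BP} treated surfaces in $\bP^4$, and Halic \cite{Hal} has recently considered other ambient varieties. For a curve $C$ on a smooth surface $S\subset\bP^3$, one knows that $C$ is cut out on $S$ by a second surface as soon as $\cN_{C/S}$ is a direct summand of $\cN_C$, see \cite{GH,HH,EGPS}. Here, however, one of the two equations is given in advance. Further relations between normal bundles of space curves and complete intersections are studied in \cite{BE,El}.

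By a \emph{curve} we mean a smooth connected complex projective curve. We say that $C\subset\bP^n$ has \emph{type} $(a_1,\dots,a_{n-1})$ if $\cN_C\cong\bigoplus\cO_C(a_i)$. We consider the following questions.
\begin{enumerate}
\item For which types is every curve of that type a complete intersection?
\item Let $C\subset\bP^3$ have degree $d$ and genus $g$, and let $s=s(C)$ be the least degree of a surface containing it. Such a surface gives a nonzero map $\cN_C\to\cO_C(s)$, so $\cN_C$ can be semistable only if $g\leq d(s-2)+1$. Hartshorne \cite{Har} conjectured that, conversely, a sufficiently general curve with $g<d(s-2)+1$ has stable normal bundle. Is this true for the general curve of a component of the Hilbert scheme, at least when $s$ is large?
\end{enumerate}

Our first theorem gives a complete answer to the first question.

\begin{thm}\label{main}
Let $n\geq3$ and $1\leq a_1\leq\dots\leq a_{n-1}$. There is a curve in $\bP^n$ of type $(a_1,\dots,a_{n-1})$ that is not a complete intersection if and only if $a_{n-2}\geq 2$.
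\end{thm}

For example, there is a space curve of degree $12$ and genus $13$ with normal bundle $\cO_C(3)\oplus\cO_C(3)$. It is an isomorphic projection of an intersection of two quadrics and a cubic in $\bP^4$. Sporadic examples of small type may be known to specialists, for instance among the elliptic curves studied in \cite{HS}, but we know of no earlier construction for arbitrary types.

Recall that $C$ is \emph{$k$-normal} if $H^1(\cI_C(k))=0$. One might hope to save Faltings' criterion by assuming that $C$ is linearly normal. In fact the amount of normality one needs grows with the type.

\begin{thm}\label{normality}
Let $a,b,q$ be positive integers.
\begin{enumerate}
\item An $(a-1)$-normal curve of type $(a,b)$ in $\bP^3$ is a complete intersection.
\item If $a\geq 2q+1$ and $b\geq 3q$, there is a curve in $\bP^3$ of type $(a,b)$ and degree $2(a-q)b$ that is $k$-normal for all $k<q$, but is not $q$-normal.
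\end{enumerate}
\end{thm}

As for the second question, Coskun, Larson and Vogt \cite{CLV} proved that a general Brill--Noether space curve of genus $g\geq2$ has stable normal bundle unless $(d,g)$ is $(5,2)$ or $(6,4)$. Both exceptions lie on a quadric. Our last theorem shows that on other components instability need not come from a surface of low degree.

\begin{thm}\label{unstable}
Let $m\geq3$, $d\geq 4m^2+4m$ and $g=3d-12m-3$. The Hilbert scheme of curves of degree $d$ and genus $g$ in $\bP^3$ has an irreducible component $W$ such that
\begin{enumerate}
\item no curve in $W$ has semistable normal bundle;
\item a general curve $C$ in $W$ has $s(C)\geq 2m$, so that $g<d(s(C)-2)+1$.
\end{enumerate}
\end{thm}

Since $g<3d$ while $m$ is arbitrary, no condition of the form $g<\varepsilon\, d\, s(C)$, with $\varepsilon>0$ fixed, forces the general curve of a component to have semistable normal bundle.

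Some questions remain. Theorem \ref{unstable} does not touch the weaker reading of Hartshorne's conjecture that asks only for one curve with stable normal bundle and given invariants $(d,g,s)$. Nor does it decide the conjecture for linearly normal curves. We also do not know how to close the gap between the two parts of Theorem \ref{normality}.

\medskip
Section \ref{prelim} contains the facts on normal bundles that we use, and reduces Theorem \ref{main} to space curves. In Section \ref{criterion} we prove the first part of Theorem \ref{normality}. Section \ref{split} gives two constructions, Propositions \ref{three} and \ref{two}, which complete the proofs of Theorems \ref{main} and \ref{normality}. Theorem \ref{unstable} is proved in Section \ref{component}.

\section{Preliminaries}\label{prelim}

A complete intersection curve is $k$-normal for every $k$. For any curve $C\subset\bP^n$ we have $\det\cN_C\cong\omega_C(n+1)$.

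If $M$ is a line bundle on a curve $C$, we denote by $\cP(M)$ its bundle of first order principal parts. It sits in an exact sequence
\[
0\to\omega_C\otimes M\to\cP(M)\to M\to0 .
\]
A section $w$ of $M$ has a jet $j(w)\in H^0(\cP(M))$, given in a local trivialization by the pair $(w,dw)$. If $C\subset\bP^n$, the jets of the coordinates give the exact sequence
\begin{equation}\label{jets}
0\to\cN_C^\vee(1)\to\cO_C^{\,n+1}\to\cP(\cO_C(1))\to0 .
\end{equation}
In particular $\cN_C(-1)$ is globally generated, so the entries of a type are positive.

\begin{lem}\label{plane}
If $C\subset\bP^n$ has type $(1,\dots,1,a)$, then $C$ is a plane curve, hence a complete intersection.
\end{lem}

\begin{proof}
By \eqref{jets}, $H^0(\cN_C^\vee(1))$ is the space of linear forms that vanish on $C$. By assumption its dimension is at least $n-2$.
\end{proof}

\begin{lem}\label{cone}
Suppose $C\subset\bP^n$ has type $(a_1,\dots,a_{n-1})$ and is not $k$-normal. For every $c\geq1$ there is a curve $C'\subset\bP^{n+1}$ of type $(a_1,\dots,a_{n-1},c)$ that is not $k$-normal.
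\end{lem}

\begin{proof}
Let $G(x_0,\dots,x_n)$ be a general form of degree $c$, and let $C'$ be the intersection of the cone over $C$ with the hypersurface $x_{n+1}^c=G$. It misses the vertex, and the projection $\pi\colon C'\to C$ is the cyclic cover defined by a nonempty reduced divisor. So $C'$ is smooth and connected, and the intersection is transversal. Hence $\cN_{C'}\cong\pi^*\cN_C\oplus\cO_{C'}(c)$.

Suppose $C'$ is $k$-normal, and let $w\in H^0(\cO_C(k))$. Then $\pi^*w$ is the restriction of a form. Average this form over the Galois group of $\pi$ and replace $x_{n+1}^c$ by $G$. The result is a form in $x_0,\dots,x_n$ that restricts to $w$. Thus $C$ is $k$-normal, a contradiction.
\end{proof}

In the last section we will use Clifford's theorem for vector bundles.

\begin{thm}[{\cite[Theorem 2.1]{BGN}}]\label{clifford}
Let $\cE$ be a semistable bundle of rank $r$ and degree $e$ on a curve of genus $g\geq 2$. If $0\leq e/r\leq 2g-2$, then $h^0(\cE)\leq e/2+r$.
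\end{thm}

\section{A criterion for complete intersections}\label{criterion}

Under a normality assumption, a splitting of the normal bundle produces a surface that contains the curve and is smooth along it. Once this surface is found, we can use the argument of \cite{EGPS} on its first infinitesimal neighbourhood.

\begin{prop}\label{ci}
An $(a-1)$-normal curve $C\subset\bP^3$ of type $(a,b)$ is a complete intersection.
\end{prop}

\begin{proof}
Let $\widehat C\subset\bC^4\setminus\{0\}$ be the punctured cone over $C$. By \eqref{jets}, the projection $\cN_C\to\cO_C(a)$ is given by four sections of $\cO_C(a-1)$. Lift them to forms $Y_0,\dots,Y_3$. Then the $1$-form $\theta=\sum Y_i\,dx_i$ pulls back to zero on $\widehat C$. The inclusion $\cO_C(a)\to\cN_C$ is a section $\nu$ of the normal bundle of $\widehat C$, homogeneous of degree $-a$, with $\theta(\nu)=1$.

Let $E$ be the Euler vector field and put $F=\theta(E)=\sum x_iY_i$. This is a form of degree $a$ that vanishes on $C$. Cartan's formula gives
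\[
a\,\theta=dF+\iota_E\,d\theta .
\]
As $d\theta$ pulls back to zero on $\widehat C$, the restriction $\eta$ of $\iota_\nu\,d\theta$ to $\widehat C$ does not depend on the local vector fields chosen to represent $\nu$. It is a $\bC^*$-invariant holomorphic $1$-form, and $\eta(E)=dF(\nu)-a$. This function is invariant, hence constant. If it were nonzero, a multiple of $\eta$ would be a holomorphic connection on the $\bC^*$-bundle $\widehat C\to C$, which has nonzero degree. So $dF(\nu)=a$.

It follows that $F$ defines a surface $S$ that is smooth along $C$. Every component of $S$ meets $C$, so $S$ is integral. Moreover $C$ is a Cartier divisor on $S$ with $\cO_S(C)|_C\cong\cO_C(b)$, and
\[
\cI_C/\cI_C^2=\cO_C(-a)\cdot F\oplus\mathcal{M}
\]
for a line bundle $\mathcal{M}$.

We claim that the degree $d$ of $C$ equals $ab$. The inverse image of $\mathcal M$ in $\cI_C$ is locally an ideal $(F^2,G)$, where $\cI_C=(F,G)$. It defines a Cartier divisor on the double surface $2S$ whose restriction to $S$ is $C$. The map
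\[
d\log\colon\cO_{2S}^*\to\Omega^1_{2S}|_S=\Omega^1_{\bP^3}|_S
\]
attaches to this divisor a class in $H^1(\Omega^1_{\bP^3}|_S)$. Since $H^2(\Omega^1_{\bP^3}(-a))=0$, this class is $\lambda$ times the class of $\cO(1)$, for some $\lambda\in\bC$. Therefore
\[
\deg\cO_S(C)|_D=\lambda\deg\cO_D(1)
\]
for every curve $D$ mapping to $S$. For $D=C$ we get $\lambda=b$. For $D$ the normalization of a general plane section of $S$ we get $d=ab$.

Since $\omega_C\cong\cO_C(a+b-4)$, Serre's construction \cite[Theorem 1.1]{HarS} gives a rank two bundle $\cE$ on $\bP^3$ and an exact sequence
\[
0\to\cO_{\bP^3}(-b)\to\cE\to\cI_C(a)\to0,
\]
with $c_2(\cE)=d-ab=0$. The form $F$ lifts to a section of $\cE$. This section has no zero on $C$, because $S$ is smooth along $C$, so its zero scheme contains no surface. If not empty, the zero scheme would be one-dimensional of degree $c_2(\cE)=0$. So it is empty, and $\cE$ is an extension of two line bundles. Hence $\cE$ splits, and $C$ is a complete intersection.
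\end{proof}

\section{Curves with split normal bundle}\label{split}

Our first construction projects a complete intersection isomorphically from a space with one more variable. The equations are chosen so that their derivatives with respect to this variable satisfy two evident relations.

\begin{prop}\label{three}
Let $q\geq1$, $a\geq2q+1$ and $b\geq3q$. There is a curve $C\subset\bP^3$ of type $(a,b)$ and degree $2(a-q)b$ that is $k$-normal for $k<q$ and is not $q$-normal.
\end{prop}

\begin{proof}
Let $R=\bC[x_0,\dots,x_3]$, and choose general forms $u,v,f_1,f_2,f_3$ in $R$ of degrees
\[
a-2q,\qquad b-3q,\qquad 2q,\qquad a-q,\qquad b .
\]
Neither $u,f_1,f_2,f_3$ nor $u,v,f_2,f_3$ have a common zero in $\bP^3$. Let $T$ be the total space of $\cO_{\bP^3}(q)$, with tautological section $y$. Define $C\subset T$ by the equations
\begin{equation}\label{eqs}
y^2=f_1,\qquad uy=f_2,\qquad vy^3=f_3 .
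\end{equation}
As the $f_i$ vary, the total space of this family is an affine bundle over $T$. By generic smoothness, $C$ is smooth of dimension one. It is not empty, since \eqref{eqs} is a system of three weighted homogeneous equations in five variables, and $x=0$ forces $y=0$. The first equation shows that $C$ is finite over $\bP^3$, and that $\deg\cO_C(1)=2(a-q)b$.

Let $A$ be the quotient of $R[y]$ by the equations \eqref{eqs}, where $\deg y=q$. It is a complete intersection of dimension two and a finite $R$-module, so it has depth two over $R$. Hence $A=\bigoplus_kH^0(\cO_C(k))$. In particular $C$ is connected. The three equations have degree larger than $q$, so
\begin{equation}\label{pieces}
A_k=R_k\quad\text{for }k<q,\qquad A_q=R_q\oplus\bC y .
\end{equation}

We check that $C\to\bP^3$ is an embedding. Two distinct points with the same image have the form $(x,y)$ and $(x,-y)$, with $y\neq0$. The last two equations then force $u,f_2,v,f_3$ to vanish at $x$, which is impossible. The derivative of the equations along the fibres of $T$ is
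\[
\delta=(2y,\;u,\;3vy^2).
\]
The sections $y$ and $u$ have no common zero on $C$, because $u,f_1,f_2,f_3$ would vanish there. So $C$ is nowhere tangent to the fibres, and the projection embeds it.

The relative tangent bundle of $T$ is the pull-back of $\cO(q)$. So the normal bundles of $C$ in $T$ and in $\bP^3$ are related by the exact sequence
\[
0\to\cO_C(q)\xrightarrow{\ \delta\ }\cO_C(2q)\oplus\cO_C(a-q)\oplus\cO_C(b)\to\cN_C\to0 .
\]
Consider the map from the middle term to $\cO_C(a)\oplus\cO_C(b)$ given by
\[
(s_1,s_2,s_3)\longmapsto(us_1-2ys_2,\ 2s_3-3vys_1).
\]
It kills $\delta$, and it is surjective because $u$ and $y$ have no common zero. It therefore induces an isomorphism $\cN_C\cong\cO_C(a)\oplus\cO_C(b)$. The statements on normality follow from \eqref{pieces}.
\end{proof}

With $q=1$ this gives all types $(a,b)$ with $a,b\geq3$, and $a=b=3$ gives the example of the introduction.

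For the types $(2,b)$ we use a cone over a singular plane curve. A cone containing $C$ determines a line subbundle of $\cN_C$, as in \cite{EV,HS}. We will arrange for the quotient to be $\cO_C(2)$. The obstruction to splitting is then a single number. It is the analogue, for our singular cone, of the class of the normal sequence that Ellingsrud and Peskine \cite{EP} attach to a curve on a smooth surface.

\begin{lem}\label{beta}
Let $M$ be a line bundle of positive degree on a curve $C$. Let $(X_1,X_2,X_3)$ and $(Y_1,Y_2,Y_3)$ be triples of sections of $M$, each without common zeros, such that $\sum Y_i\,j(X_i)=0$. There is a linear form $\beta$ on $H^0(M)$ with the following properties.
\begin{enumerate}
\item If $(X_1:X_2:X_3:w)$ embeds $C$ in $\bP^3$ and $\beta(w)=0$, then $\cN_C\cong\cO_C(2)\oplus\omega_C(2)$.
\item The form $\beta$ is invariant under every automorphism of $(C,M)$ that permutes the three pairs $(X_i,Y_i)$ by an even permutation.
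\end{enumerate}
\end{lem}

\begin{proof}
Let $\cJ\subset\cP(M)$ be the subsheaf generated by the jets $j(X_i)$. The map to $\bP^2$ defined by the $X_i$ is not constant, so $\cJ$ has rank two. As the $Y_i$ have no common zero, they give an exact sequence
\begin{equation}\label{ext}
0\to M^{-1}\to\cO_C^{\,3}\to\cJ\to0 .
\end{equation}
The sheaf $\cJ$ surjects onto $M$, with kernel $\omega_C\otimes M(-D)$ for an effective divisor $D$. Thus $\cP(M)/\cJ\cong\cO_D$. Taking determinants in \eqref{ext}, we get a natural isomorphism $M^{-1}(D)\cong\omega_C$.

For every $w\in H^0(M)$, multiplication by $j(w)$ maps $\cO_C(-D)$ to $\cJ$. Let
\[
\beta(w)\in\operatorname{Ext}^1(\cO_C(-D),M^{-1})\cong H^1(\omega_C)=\bC
\]
be the class of the pull-back of \eqref{ext} by this map. It is linear in $w$. An automorphism as in (2) preserves \eqref{ext} and acts on $\cO_C^{\,3}$ with determinant one. So it preserves the isomorphism $M^{-1}(D)\cong\omega_C$. It acts trivially on $H^1(\omega_C)$, and (2) follows.

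Now suppose that $(X_1:X_2:X_3:w)$ is an embedding. By \eqref{jets}, the jet $j(w)$ generates $\cP(M)/\cJ$, and $\cN_C^\vee(1)$ is the sheaf of relations
\[
c_1j(X_1)+c_2j(X_2)+c_3j(X_3)=c\,j(w).
\]
In such a relation $c$ is a local section of $\cO_C(-D)$. So $\cN_C^\vee(1)$ is the extension that defines $\beta(w)$. If $\beta(w)=0$, we find $\cN_C\cong M^2\oplus M(D)\cong\cO_C(2)\oplus\omega_C(2)$.
\end{proof}

\begin{prop}\label{two}
For every $b\geq2$ there is a curve $C\subset\bP^3$ of type $(2,b)$ and degree $18(b-1)$ that is not linearly normal.
\end{prop}

\begin{proof}
Let $\Gamma$ be the plane cubic defined by
\[
\gamma=x^3+y^3+z^3+\varepsilon\,(x^2y+y^2z+z^2x),
\]
where $\varepsilon\neq0$ is small. Like the Fermat cubic, $\Gamma$ is smooth, misses the coordinate points and is transversal to the coordinate lines. The cyclic permutation $\sigma$ of the coordinates preserves $\gamma$ and has no fixed point on $\Gamma$.

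Let $L=\cO_\Gamma(6)$, a line bundle of degree $18$. Consider its sections
\begin{align*}
(X_1,X_2,X_3)&=(y^3z^3,\;z^3x^3,\;x^3y^3),\\
(Y_1,Y_2,Y_3)&=(x^4\gamma_x,\;y^4\gamma_y,\;z^4\gamma_z).
\end{align*}
By the properties just listed, neither triple has a common zero. Put $p=xyz$. Euler's formula gives
\[
\sum Y_iX_i=3p^3\gamma,\qquad \sum Y_i\,dX_i=9p^2\gamma\,dp-3p^3\,d\gamma .
\]
Hence $\sum Y_i\,j(X_i)=0$ on $\Gamma$.

On the torus $p\neq0$, the fibres of the map $X=(X_1:X_2:X_3)$ are the orbits of the diagonal matrices whose entries are cube roots of unity. Since $\varepsilon\ne0$, only the scalar ones preserve $\Gamma$. So $X$ maps $\Gamma$ birationally onto its image. Therefore the set $\mathcal Z$ of subschemes of length two of $\Gamma$ on which $X$ is constant is finite.

Put $r=b-1$. For $Z\in\mathcal Z$, choose $X_i$ that does not vanish at the points of $Z$. Let $H_Z$ be the set of those $t\in H^0(L^r)$ for which $t/X_i^r$ is constant on $Z$. As $L^r$ is very ample, $H_Z$ is a hyperplane. It contains $H^0(L^r(-Z))$.

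Choose $t$ outside all the $H_Z$, with simple zeros if $r\geq2$. Let $C$ be the curve $w^r=t$ in the total space of $L$, with projection $\pi\colon C\to\Gamma$. It is smooth and connected, and $\omega_C\cong M^{r-1}$, where $M=\pi^*L$.

The map $(X_1:X_2:X_3:w)$ embeds $C$. Indeed, suppose it is constant on a subscheme $Z'$ of length two. Then $Z'$ does not lie in a fibre of $L$, because $w$ is a coordinate on the fibres. So $\pi$ maps $Z'$ isomorphically onto some $Z\in\mathcal Z$, and $t/X_i^r=(w/X_i)^r$ is constant on $Z$. This contradicts the choice of $t$. The embedded curve has degree $18r$, and it is not linearly normal because $h^0(M)\geq h^0(L)=18$.

Apply Lemma \ref{beta} to the pull-backs of the $X_i$ and $Y_i$. Since $\omega_C(2)\cong\cO_C(b)$, it remains to achieve $\beta(w)=0$.

Suppose $r\geq2$. The automorphism that multiplies $w$ by an $r$-th root of unity $\zeta\neq1$ fixes all the $X_i$ and $Y_i$. Hence $\beta(w)=\zeta\beta(w)$, and $\beta(w)=0$.

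Suppose $r=1$. Then $C=\Gamma$ and $w=t$, and $\beta$ does not depend on $t$. We need $t$ in $\ker\beta$ and outside all the $H_Z$. Such a $t$ exists unless $\ker\beta=H_Z$ for some $Z$, so assume this equality holds. As $\beta$ is $\sigma$-invariant, it vanishes on the three spaces $H^0(L(-\sigma^iZ))$. The divisors $Z,\sigma Z,\sigma^2Z$ have no common point, since otherwise $Z$ would contain an orbit of three points. For effective divisors $D_1,D_2$ of degree at most two on $\Gamma$, Riemann--Roch gives
\[
H^0(L(-D_1))+H^0(L(-D_2))=H^0\bigl(L(-\gcd(D_1,D_2))\bigr).
\]
Applying this twice, we see that the three spaces span $H^0(L)$. So $\beta=0$, contrary to the assumption that its kernel is a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{normality}]
Theorem \ref{normality} consists of Propositions \ref{ci} and \ref{three}. In Theorem \ref{main}, the case $a_{n-2}=1$ is Lemma \ref{plane}. If $a_{n-2}\geq2$, then Proposition \ref{two}, or Proposition \ref{three} with $q=1$, gives a space curve of type $(a_{n-2},a_{n-1})$ that is not linearly normal. Apply Lemma \ref{cone} with $c=a_1,\dots,a_{n-3}$ in turn. The result is a curve in $\bP^n$ of the required type that is not linearly normal, hence is not a complete intersection.
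\end{proof}

\section{Components with unstable normal bundle}\label{component}

Curves of small gonality are a known source of large families in Hilbert schemes, see for instance \cite{MS}. We use tetragonal curves on projected rational scrolls. Their family is so large that Clifford's theorem rules out semistability on every component containing it, so we do not need to identify that component.

\begin{prop}\label{family}
Let $m\geq3$, $d\geq4m^2+4m$ and $g=3d-12m-3$. The Hilbert scheme of curves of degree $d$ and genus $g$ in $\bP^3$ contains an irreducible family of dimension at least $2d+g+8$ whose members have $s(C)=2m$.
\end{prop}

\begin{proof}
Let $Q=\bP^1\times\bP^1$ and $\ell=d-4m$. The line bundles $H=\cO_Q(1,m)$ and $\cO_Q(4,\ell)$ are very ample. A smooth divisor $C$ of bidegree $(4,\ell)$ is connected, has genus $3(\ell-1)=g$, and satisfies $C\cdot H=d$.

Four general sections of $H$ define a finite morphism $\varphi\colon Q\to\bP^3$. The subschemes of length two of $Q$ form a family of dimension four. For each of them, the condition that the four sections restrict to a space of dimension at most one has codimension three. So those on which $\varphi$ is constant form a family of dimension at most one. In particular $\varphi$ is birational onto an integral surface $S$ of degree $H^2=2m$. Each subscheme of length two imposes two conditions on $|\cO_Q(4,\ell)|$. Hence a general $C$ in this linear system contains no member of that family, and $\varphi$ embeds it.

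The pairs $(\varphi,C)$ with these properties contain a dense open subset $U$ of
\[
\bP\bigl(H^0(H)^{\oplus4}\bigr)\times|\cO_Q(4,\ell)| ,
\]
and
\[
\dim U=(8m+7)+(5\ell+4)=2d+g+14 .
\]
Since $d>4m^2$, B\'ezout's theorem shows that $S$ is the only surface of degree at most $2m$ containing $\varphi(C)$. So $s(\varphi(C))=2m$, and $\varphi(C)$ determines $S$. As $\varphi$ is the normalization of $S$, the curve $\varphi(C)$ determines $\varphi$ up to an automorphism of $Q$. Once $\varphi$ is fixed, there are finitely many choices for $C$. Hence the fibres of the map from $U$ to the Hilbert scheme have dimension at most $\dim\operatorname{Aut}(Q)=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
Let $W$ be an irreducible component of the Hilbert scheme of curves that contains the family of Proposition \ref{family}. By semicontinuity, a general $C$ in $W$ has $h^0(\cI_C(2m-1))=0$. Thus $s(C)\geq2m\geq6$, and
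\[
g<3d<d(s(C)-2)+1 .
\]

Now let $C$ be any curve in $W$. Its normal bundle has rank two and degree $4d+2g-2$. From $d\geq4m^2+4m\geq12m+4$ we get $g\geq2d+1$, so the slope $2d+g-1$ of $\cN_C$ is at most $2g-2$. If $\cN_C$ were semistable, Theorem \ref{clifford} would give
\[
h^0(\cN_C)\leq2d+g+1 .
\]
But $H^0(\cN_C)$ is the tangent space to the Hilbert scheme at $C$, so
\[
h^0(\cN_C)\geq\dim W\geq2d+g+8 .
\]
Therefore $\cN_C$ is not semistable.
\end{proof}

\begin{rmk}
For a general curve of the family in Proposition \ref{family}, a destabilizing subsheaf is $\cN_{C/Q}$. Its degree is $8\ell$, while $\deg\cN_C=10\ell+16m-8$. The bound $g\leq d(s-2)+1$ does not detect it, because the map $\cN_C\to\cO_C(2m)$ given by $S$ vanishes wherever $C$ meets the singular curve of $S$.
\end{rmk}

\end{document}
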